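\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\FT}[1]{\widehat{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\title[Non-spectrality of the golden-mean measure]
{On the non-spectrality of the golden-mean self-similar measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mao and Wu that no self-similar
measure generated by $x/2$ and $(x+2)/4$ with positive weights is
spectral. We place a small copy of the measure in a gap of its support.
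If a spectrum existed, Parseval's identity would make the Fourier
transforms of the measure and of the copy orthogonal on that spectrum,
whereas their inner product is $1$. The proof uses no estimates and
treats all weights at once.
\end{abstract}

\maketitle

\section{Introduction}

Write $e_\lambda(x)=e^{2\pi i\lambda x}$. A Borel probability measure
$\nu$ on $\R$ is {\it spectral} if $L^2(\nu)$ has an orthonormal basis
of the form $\{e_\lambda:\lambda\in\Lambda\}$; the countable set
$\Lambda\subseteq\R$ is then a {\it spectrum} of $\nu$. The notion comes
from Fuglede's work \cite{Fug74} on exponential bases and translational
tilings. Jorgensen and Pedersen \cite{JP98} discovered that singular
continuous measures can be spectral, and a large theory has since been
built for self-similar measures with a single contraction ratio; see,
for instance, \cite{Dai12,DHL19,LW02}. That theory rests on writing the
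measure as an infinite convolution, a tool which is in general lost when
the ratios differ.

We consider the iterated function system (IFS)
\[
  f_1(x)=\frac x2,\qquad f_2(x)=\frac{x+2}{4}.
\]
Let $p\in(0,1)$ and $q=1-p$. By \cite{Hut81}, exactly one Borel
probability measure $\mu_p$ satisfies
\begin{equation}\label{eq:self}
  \mu_p=p\,\mu_p\circ f_1^{-1}+q\,\mu_p\circ f_2^{-1},
\end{equation}
and it is supported on the attractor $K$ of the IFS. For
$p=(\sqrt5-1)/2$ it is known as the {\it golden-mean self-similar
measure} $\mu_g$. Mao and Wu first gave numerical evidence that $\mu_g$
is not spectral \cite{MW26a}, and then proved the following two
statements \cite[Corollary~1.3 and Theorem~1.2]{MW26b}.

\begin{thm}\label{thm:main}
For every $p\in(0,1)$, the measure $\mu_p$ has no spectrum.
\end{thm}

\begin{coro}\label{cor:golden}
The golden-mean self-similar measure $\mu_g$ has no spectrum.
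\end{coro}

The proof in \cite{MW26b} starts with $\mu_g$. It finds thirteen
cylinders of mass $p^6$ and checks that their normalized positions have
all of $1,\ldots,21$ as differences. It then builds a positive measure
on the circle with $21$ vanishing moments, and a Fej\'er-kernel bound on
its atoms gives the false inequality $p^6\le1/22$. A separate
weight-rigidity theorem removes the other values of $p$.

Our argument compares $\mu_p$ with one scaled copy of itself lying
outside $K$. We cut $\mu_p$ into five cylinders and observe that each of
them, moved rigidly together with the copy, lands on a pair of disjoint
cylinders. Five vanishing Parseval sums result, and a linear combination
of them reads $0=1$. The circle measure, the atom bound, the numerical
inequality and the rigidity theorem are all unnecessary, and the value
of $p$ plays no role.

Some of the ingredients have earlier sources. Applying Parseval's
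identity to disjoint cylinders and singling out the zero frequency are
also the starting points of \cite{MW26b}. Parseval sums for cylinders,
and the invariance under translation that we exploit, appear in the work
of Dutkay, Han and Jorgensen \cite{DHJ09} on the group of local
translations, which builds on \cite{JP99}. The idea that a hole prevents
spectrality is modelled on the weak tiling method of Lev and Matolcsi
\cite{LM22} for sets of positive Lebesgue measure; see \cite{KLM23} for
its use on Cantor sets of positive measure. We use no result from these
papers.

Section~2 proves a general obstruction. Section~3 lists the cylinders,
and Section~4 deduces Theorem~\ref{thm:main}, of which
Corollary~\ref{cor:golden} is a special case. Section~5 contains remarks
and an open question.

\section{A general gap obstruction}

For a finite positive Borel measure $\tau$ on $\R$, put
$\FT\tau(\xi)=\int e^{-2\pi i\xi x}\,\dd\tau(x)$. Its translate by $t$
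is $\tau*\delta_t$. We say that $\tau$ is {\it dominated} by $\nu$ if
$\tau\le C\nu$ for some constant $C$. In that case $\tau$ has a bounded
density with respect to $\nu$, by the Radon--Nikodym theorem.

\begin{prop}\label{prop:gap}
Let $\nu,\nu_1,\ldots,\nu_n$ and $\rho$ be Borel probability measures on
$\R$. Assume that:
\begin{enumerate}
\item[\textup{(1)}] $\nu=c_1\nu_1+\cdots+c_n\nu_n$ for some constants
$c_j$;
\item[\textup{(2)}] for each $j$ there is $t_j\in\R$ such that
$\nu_j*\delta_{t_j}$ and $\rho*\delta_{t_j}$ are dominated by $\nu$ and
have disjoint supports.
\end{enumerate}
Then $\nu$ is not spectral.
\end{prop}

\begin{proof}
Suppose that $\Lambda$ is a spectrum of $\nu$. Every translate of
$\Lambda$ is one too, so we may take $0\in\Lambda$.

Fix $j$, and let $u,v\in L^2(\nu)$ be the densities of
$\nu_j*\delta_{t_j}$ and $\rho*\delta_{t_j}$. The supports are disjoint,
so $\langle u,v\rangle=0$. Moreover,
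\[
  \langle u,e_\lambda\rangle=e^{-2\pi i\lambda t_j}\,\FT{\nu_j}(\lambda),
  \qquad
  \langle v,e_\lambda\rangle=e^{-2\pi i\lambda t_j}\,\FT\rho(\lambda).
\]
The two phases cancel in Parseval's identity, which becomes
\[
  \sum_{\lambda\in\Lambda}\FT{\nu_j}(\lambda)\,
  \overline{\FT\rho(\lambda)}=0,
\]
with absolute convergence. Multiplying by $c_j$ and summing over $j$, we
get
\[
  \sum_{\lambda\in\Lambda}\FT\nu(\lambda)\,\overline{\FT\rho(\lambda)}=0.
\]
But $\FT\nu(\lambda)=\langle e_0,e_\lambda\rangle=0$ for
$\lambda\in\Lambda\setminus\{0\}$. The last sum therefore equals
$\FT\nu(0)\overline{\FT\rho(0)}=1$, a contradiction.
\end{proof}

\section{Seven cylinders}

Fix $p\in(0,1)$ and write $\mu=\mu_p$. For $j\in\Z$, let $\alpha_j$ and
$\beta_j$ be the images of $\mu$ under the maps
\[
  x\mapsto\frac x8+\frac j8
  \qquad\text{and}\qquad
  x\mapsto\frac x{16}+\frac j8,
\]
respectively. Translation by $k/8$ adds $k$ to the index. Both $f_1$ and
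$f_2$ map $[0,2/3]$ into itself, so $K\subseteq[0,2/3]$. Hence
$\alpha_j$ and $\beta_j$ are supported in $[j/8,(j+1)/8)$, and any two
of these measures with different indices have disjoint supports.

\begin{lem}\label{lem:cyl}
We have
\begin{equation}\label{eq:five}
  \mu=p^3\alpha_0+p^2q\,\beta_1+pq\,\alpha_2+pq\,\alpha_4+q^2\beta_5.
\end{equation}
These five measures, and also $\beta_0$ and $\beta_2$, are dominated by
$\mu$.
\end{lem}

\begin{proof}
For a word $w=i_1\cdots i_k$ in the letters $1,2$, put
$f_w=f_{i_1}\circ\cdots\circ f_{i_k}$ and $[w]=\mu\circ f_w^{-1}$.
Composing the maps gives
\[
\begin{gathered}
  {}[111]=\alpha_0,\qquad [12]=\alpha_2,\qquad [21]=\alpha_4,\\
  {}[1111]=\beta_0,\qquad [112]=\beta_1,\qquad
  [121]=\beta_2,\qquad [22]=\beta_5.
\end{gathered}
\]
By \eqref{eq:self}, $[w]=p\,[w1]+q\,[w2]$ for every word $w$. Thus
\[
  \mu=p^2[11]+pq\,[12]+pq\,[21]+q^2[22],
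  \qquad [11]=p\,[111]+q\,[112],
\]
which proves \eqref{eq:five} and the domination of its five terms. The
same rule gives $p\beta_0\le\alpha_0$ and $p\beta_2\le\alpha_2$.
\end{proof}

\section{The missing cylinder and the contradiction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:gap} to $\nu=\mu$, with the decomposition
\eqref{eq:five} and with $\rho=\beta_3$. The translations are as
follows.
\[
\begin{array}{lccccc}
\toprule
\nu_j & \alpha_0 & \beta_1 & \alpha_2 & \alpha_4 & \beta_5\\
t_j & 2/8 & -1/8 & -2/8 & -2/8 & -3/8\\
\midrule
\nu_j*\delta_{t_j} & \alpha_2 & \beta_0 & \alpha_0 & \alpha_2 & \beta_2\\
\beta_3*\delta_{t_j} & \beta_5 & \beta_2 & \beta_1 & \beta_1 & \beta_0\\
\bottomrule
\end{array}
\]
In each column the last two measures are dominated by $\mu$, by
Lemma~\ref{lem:cyl}. They have different indices, so their supports are
disjoint. Both hypotheses of Proposition~\ref{prop:gap} hold, and
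therefore $\mu$ is not spectral.
\end{proof}

\section{Remarks and open questions}

\subsection{Non-spectrality}
The points of $K$ are the numbers in $[0,1]$ having a binary expansion
with no two adjacent ones \cite{MW26a}. The measure $\beta_3$ is the
cylinder that the forbidden prefix $0110$ would define. Its support lies
in $[3/8,5/12]$, inside the gap $(1/3,1/2)$ between $f_1(K)$ and
$f_2(K)$. This explains the choice of $\rho$.

The paper \cite{MW26b} has two further theorems: a restriction on the
weights for general commensurable ratios, and a computer-assisted
non-spectrality result for the IFS $x/2$, $(x+2)/3$ with
$p\in[1/3,5/6]$. We neither use nor reprove them. Our construction does
not transfer directly to the latter IFS, where the leftmost cylinder of
each level is the only cylinder with its contraction ratio.

\subsection{Frame-spectral measures}
The last step in the proof of Proposition~\ref{prop:gap} needs the
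exponentials to be orthogonal, so it does not apply to Fourier frames.
In particular, it leaves open the following question from \cite{MW26b}.

\begin{ques}
Does $L^2(\mu_g)$ have a frame of exponentials?
\end{ques}

\end{document}
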